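\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ex}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[APPROXIMATE HAMILTON DECOMPOSITIONS]{A SHORT PROOF THAT REGULAR ROBUST OUTEXPANDERS HAVE APPROXIMATE HAMILTON DECOMPOSITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osthus and Staden proved that a large $r$-regular robust outexpander of linear degree contains $r-o(r)$ edge-disjoint Hamilton cycles, and that these can be found in polynomial time. We give a short self-contained proof of their theorem, including its algorithmic part. The proof uses neither the regularity lemma nor absorption, and it does not assume that robust outexpanders are Hamiltonian. Its main step shows that an arbitrary path through all the vertices can be rearranged into a Hamilton cycle with the help of a bounded number of edges of the outexpander.
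\end{abstract}

\maketitle

\section{Introduction}

To decompose a digraph into Hamilton cycles means to partition its edge set into such cycles. If a few edges are allowed to remain uncovered, one speaks of an approximate Hamilton decomposition. Frieze and Krivelevich~\cite{FK} found approximate decompositions of dense quasirandom graphs and digraphs, and K\"uhn, Osthus and Treglown~\cite{KOTtour} did so for regular tournaments. Osthus and Staden~\cite{OS} then showed that a weak form of expansion suffices. Their theorem was one of the ingredients in the proof by K\"uhn and Osthus~\cite{KO} of Kelly's conjecture that regular tournaments have Hamilton decompositions, for all large orders.

The relevant form of expansion comes from~\cite{KOTdeg}. For a set $S$ of vertices in an $n$-vertex digraph $G$, let $RN^+_{\nu,G}(S)$ consist of those vertices which receive at least $\nu n$ edges from $S$. Then $G$ is a \emph{robust $(\nu,\tau)$-outexpander} if
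$$
|RN^+_{\nu,G}(S)|\ge |S|+\nu n \quad\text{whenever}\quad \tau n\le |S|\le (1-\tau)n.
$$
The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}\label{main}
Let $\alpha,\nu,\eta>0$ and put $\tau:=\alpha/2$. There are $\gamma>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $r\ge\alpha n$, and let $G$ be a digraph of order $n$ such that
\begin{itemize}
\item[{\rm (i)}] all in- and outdegrees of $G$ lie between $r$ and $r+\gamma n$;
\item[{\rm (ii)}] $G$ is a robust $(\nu,\tau)$-outexpander.
\end{itemize}
Then $G$ has at least $(1-\eta)r$ edge-disjoint Hamilton cycles, and a deterministic algorithm finds them in time polynomial in $n$.
\end{theorem}

When $G$ is $r$-regular, this is the main theorem of~\cite{OS} with an explicit value of $\tau$. The slack in (i) costs nothing in our argument, and it immediately gives the other result of~\cite{OS}.

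\begin{corollary}\label{cor}
Let $0<\alpha\le 1$ and $\nu,\eta>0$. There are $\gamma'>0$ and $n_0$ such that every robust $(\nu,\alpha/4)$-outexpander of order $n\ge n_0$ whose in- and outdegrees all lie within $\gamma' n$ of $\alpha n$ has at least $(\alpha-\eta)n$ edge-disjoint Hamilton cycles. These can be found in polynomial time.
\end{corollary}

The original proof of Theorem~\ref{main} is a long argument based on Szemer\'edi's regularity lemma. Ferber, Long and Sudakov~\cite{FLS} found a much simpler approach for regular oriented graphs of degree at least $(3/8+\varepsilon)n$. The closest earlier work is that of Gir\~ao, Granet, K\"uhn, Lo and Osthus~\cite[Sections~7 and~14]{GGKLO}, who gave a short proof for all robust outexpanders. (They also allow a few edges of each cycle to be prescribed, which we do not consider.) They cover everything outside a small random vertex set by a few paths, and link up these paths inside the random set. This relies on two substantial results. The first is that robust outexpanders of linear minimum semidegree are Hamiltonian. It was proved in~\cite{KOTdeg} using the regularity lemma, and by Lo and Patel~\cite{LP} using absorption. The second is that random vertex subsets inherit robust expansion. This was also first proved using the regularity lemma, and DeBiasio~\cite{DeB} has recently proved it using graph containers.

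We need neither of these results, and in fact we obtain a new proof of the first along the way. The only combinatorial theorem that we quote without proof is K\"onig's theorem on edge-colourings of bipartite graphs.

Section~\ref{sec:sketch} describes the argument and the origin of the ideas in it. Section~\ref{sec:notation} contains notation and two classical facts, and Section~\ref{sec:tools} contains the three lemmas on which the proof rests. Theorem~\ref{main} and Corollary~\ref{cor} are derived in Sections~\ref{sec:proof} and~\ref{sec:cor} respectively.

\section{Sketch of the proof of Theorem~\ref{main}}\label{sec:sketch}

As in~\cite{FK,GGKLO}, we begin by reserving a sparse random subdigraph $R$ of $G$. We then find almost $r$ edge-disjoint linear forests outside $R$ which have $o(n^2)$ components in total. For this we label the vertices randomly modulo a prime, a device from Alon's work on linear arboricity (see~\cite{Alon} and~\cite[Section~5.5]{AS}).

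The forests are now enlarged one edge at a time. Let $H$ consist of the edges of $G$ which currently lie in no forest. To enlarge a forest, we join its components into a Hamilton path $P$ by auxiliary edges, which need not belong to $G$. We rearrange $P$ into a Hamilton cycle using a bounded number of edges of $H$, and then discard the auxiliary edges. The whole process takes $o(n^2)$ steps, so $H$ always contains all but $o(n^2)$ edges of $R$. Since each forest uses at most one inedge and one outedge at any vertex, $H$ also has linear minimum semidegree throughout. These two facts are all that we need to know about $H$. In particular, we never have to control how often a given vertex is involved in a step.

It remains to rearrange $P$. The two facts above imply that any two vertices are joined by many short walks which alternate between following an edge of $H$ and moving one step backwards along $P$ (Lemma~\ref{walks}). Such `shifted walks' were used in~\cite{KKO,CKKO}. Switching along a single walk could break $P$ into several cycles. So we use a theorem of Erd\H{o}s~\cite{Erdos} to blow up a closed shifted walk, in such a way that the vertex classes lie in disjoint intervals of $P$. There is then enough freedom in the switching to obtain a single cycle (Lemma~\ref{close}).

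The idea of merging cycles by changing the matchings between consecutive clusters appears in~\cite{CKKO}, \cite[Section~6]{KO} and~\cite[Section~4.4]{OS}, where the clusters come from the regularity lemma. Blow-ups of bounded size have replaced regularity in other spanning problems, see e.g.~\cite{Lang}. To the best of our knowledge, Lemma~\ref{close} and the resulting edge-by-edge procedure are new.

\section{Notation and two classical results}\label{sec:notation}

\subsection{Notation}

Digraphs have no loops or repeated edges, but may contain both $xy$ and $yx$. All of them have the same vertex set $V$, of size $n$, and we identify a digraph with its edge set. We write $e(G)$ for the number of edges of $G$. We use $N^\pm_G(x)$ and $d^\pm_G(x)$ for out- and inneighbourhoods and their sizes, and $\delta^0(G)$ for the smallest of all in- and outdegrees. Paths and cycles are directed. A \emph{linear forest} is a collection of vertex-disjoint paths covering $V$, where single vertices count as paths. So a linear forest with $q$ components has $n-q$ edges. A \emph{$1$-factor} is a collection of vertex-disjoint cycles covering $V$.

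The adjacency matrix of $G$ is denoted by $A_G$, and $\|M\|$ denotes the operator norm (the largest singular value) of a real matrix $M$. Thus
\begin{equation}\label{norms}
\|M\|^2\le \tr(MM^T)=\sum_{x,y}M_{xy}^2 \qquad\text{and}\qquad \|M\|^4\le \tr\big((MM^T)^2\big).
\end{equation}
The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. In statements about running time, all parameters other than $n$ and $r$ are regarded as constants.

\subsection{K\"onig's theorem}

K\"onig~\cite{Konig} proved that the edges of a bipartite graph of maximum degree at most $d$ can be partitioned into $d$ matchings. The usual proof by alternating paths finds these in polynomial time. Viewing a digraph as a bipartite graph between two copies of $V$, we obtain the following.

\begin{proposition}\label{konig}
A digraph with all in- and outdegrees at most $d$ can be partitioned, in polynomial time, into $d$ digraphs with all in- and outdegrees at most one.
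\end{proposition}

\subsection{Boxes in dense sets}

The next lemma is a special case of the theorem of Erd\H{o}s~\cite{Erdos} on complete partite hypergraphs. We recall its standard proof.

\begin{lemma}\label{box}
Let $\delta>0$ and let $X_1,\dots,X_t$ be finite sets, each of size greater than $3t\delta^{-3^t}$. Then every $S\subseteq X_1\times\dots\times X_t$ of density at least $\delta$ contains a product $A_1\times\dots\times A_t$ with $|A_i|=3$ for all $i$.
\end{lemma}

\begin{proof}
For each $i$, pick $a_i,a_i',a_i''\in X_i$ uniformly at random, with all choices independent, and let $A_i:=\{a_i,a_i',a_i''\}$. Let $q_j$ be the probability that
$$
A_1\times\dots\times A_j\times\{a_{j+1}\}\times\dots\times\{a_t\}\subseteq S.
$$
So $q_0\ge\delta$. Given the choices for all $i\ne j$, let $\theta$ be the proportion of choices of $a_j$ for which the event defining $q_{j-1}$ holds. Then $q_j=\ex(\theta^3)\ge(\ex\theta)^3=q_{j-1}^3$. Hence $q_t\ge\delta^{3^t}$. This exceeds $\sum_i 3/|X_i|$, which bounds the probability that $|A_i|<3$ for some $i$.
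\end{proof}

\section{Tools for finding linear forests and Hamilton cycles}\label{sec:tools}

\subsection{Almost decomposing into linear forests}

Our first lemma provides both the forests and the reserved digraph $R$. It makes no use of expansion.

\begin{lemma}\label{forests}
Suppose that $0<1/n\ll 1/p\ll\rho,\alpha<1$, where $p$ is prime and $\rho$ is rational. Let $r\ge\alpha n$ and let $G$ be a digraph whose in- and outdegrees all lie between $r$ and $r+n/p$. Then in polynomial time one can find edge-disjoint subdigraphs $R,F_1,\dots,F_m$ of $G$ such that
\begin{itemize}
\item[{\rm (i)}] $(1-2\rho)r\le m\le(1-\rho)r$;
\item[{\rm (ii)}] each $F_i$ is a linear forest and $\sum_i e(F_i)\ge mn-5n^2/p$;
\item[{\rm (iii)}] $\|A_R-\rho A_G\|\le 2n^{3/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d:=\lfloor(1-\rho)r/p\rfloor$ and $m:=(p-1)d$, so that (i) holds. Put each edge of $G$ into $R$ with probability $\rho$ and give each vertex $v$ a uniformly random label $f(v)\in\mathbb Z_p$, making all choices independently. For $1\le j\le p-1$, let $G_j$ consist of the edges $uv\in G\setminus R$ with $f(v)-f(u)=j$. Let $M:=A_R-\rho A_G$ and define
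$$
Y:=\sum_{j,v,\pm}\big(d^\pm_{G_j}(v)-d\big)^2,\qquad
Z:=\tr\big((MM^T)^2\big)=\sum_{u,v,x,y}M_{ux}M_{vx}M_{vy}M_{uy}.
$$

By conditioning on $f(v)$, we see that $d^\pm_{G_j}(v)$ is binomially distributed with parameters $d^\pm_G(v)$ and $(1-\rho)/p$. So its variance is at most $n/p$ and its mean is within $1+n/p^2$ of $d$. Thus each of the at most $2np$ terms of $Y$ has expectation at most $2n^2/p^4$, and $\ex Y\le 4n^3/p^3$. The entries of $M$ are independent, have mean zero and lie in $[-1,1]$. So a term of $Z$ has expectation zero unless $u=v$ or $x=y$, and $\ex Z\le 2n^3$. Hence there is an outcome with
\begin{equation}\label{YZ}
p^3Y+Z\le 6n^3.
\end{equation}
To find one, fix the random choices in turn, never increasing the conditional expectation of $p^3Y+Z$. This takes polynomial time, because on expanding the squares in $Y$ we obtain $p^3Y+Z$ as a sum of $O(n^4)$ terms, each depending on at most five of the choices.

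Now (iii) follows from (\ref{norms}) and (\ref{YZ}). Moreover, the Cauchy--Schwarz inequality gives
$$
\sum_{j,v,\pm}\big|d^\pm_{G_j}(v)-d\big|\le\sqrt{2npY}\le 4n^2/p.
$$
In each $G_j$, delete outedges at vertices of outdegree greater than $d$ until there are no such vertices, and then do the same for indegrees. At least $dn-\sum_{v,\pm}|d^\pm_{G_j}(v)-d|$ edges of $G_j$ survive. Applying Proposition~\ref{konig} for each $j$ yields $m$ edge-disjoint digraphs with at least $mn-4n^2/p$ edges altogether, each consisting of vertex-disjoint paths and cycles. Since $p$ is prime, the length of any cycle in $G_j$ is a multiple of $p$. So there are at most $mn/p\le n^2/p$ cycles in total. Deleting one edge from each of them leaves linear forests $F_1,\dots,F_m$ which satisfy (ii).
\end{proof}

\subsection{Counting shifted walks}

Let $\pi$ be a permutation of $V$. A \emph{$\pi$-walk of length $j$} from $x_0$ to $x_j$ in a digraph $H$ is a sequence $x_0,\dots,x_j$ of vertices, not necessarily distinct, such that $x_{i-1}\pi(x_i)$ is an edge of $H$ for all $1\le i\le j$. We call $H$ \emph{$(k,c)$-rich} if, for every permutation $\pi$ and all (possibly equal) $x,y\in V$, it has at least $cn^k$ $\pi$-walks of length $k+1$ from $x$ to $y$.

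The following lemma is the only place where expansion is used. The first half of its proof is the usual iteration of robust neighbourhoods (see e.g.~\cite[Section~3]{LP}).

\begin{lemma}\label{walks}
Let $0<\nu\le\alpha/2$ and $0<\rho,\delta\le1$. Put $\ell:=\lceil1/\nu\rceil$ and $c:=\rho^\ell\nu^{\ell-1}\delta^2/2$. Let $G$ be a robust $(\nu,\alpha/2)$-outexpander with $\delta^0(G)\ge\alpha n$. Suppose that $\delta^0(H)\ge\delta n$ and that some $R\subseteq H$ satisfies $\|A_R-\rho A_G\|\le cn/\ell$. Then $H$ is $(\ell+1,c)$-rich.
\end{lemma}

\begin{proof}
Fix $\pi$. For a digraph $D$, let $D_\pi$ be the $0/1$ matrix whose $(x,y)$ entry is $1$ precisely when $x\pi(y)\in D$. So $D_\pi$ arises from $A_D$ by permuting columns, and the entries of $D_\pi^\ell$ count the $\pi$-walks of length $\ell$ in $D$.

We first show that every entry of $G_\pi^\ell$ is at least $(\nu n)^{\ell-1}$. Given $x\in V$, let
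$$
S_1:=\pi^{-1}\big(N^+_G(x)\big)\qquad\text{and}\qquad S_{i+1}:=\pi^{-1}\big(RN^+_{\nu,G}(S_i)\big).
$$
By induction, $G$ has at least $(\nu n)^{i-1}$ $\pi$-walks of length $i$ from $x$ to each vertex of $S_i$. We have $|S_1|\ge\alpha n$. If $\alpha n\le|S_i|\le(1-\alpha/2)n$, then $|S_{i+1}|\ge|S_i|+\nu n$. If $|S_i|>(1-\alpha/2)n$, then every vertex has at least $\alpha n/2\ge\nu n$ inneighbours in $S_i$, and so $S_{i+1}=V$. Hence $S_\ell=V$, as required.

Both $R_\pi$ and $\rho G_\pi$ have norm at most $n$ by (\ref{norms}). Exchanging one factor at a time therefore gives
$$
\|R_\pi^\ell-\rho^\ell G_\pi^\ell\|\le\ell n^{\ell-1}\|A_R-\rho A_G\|\le cn^\ell.
$$
Now let $x,y\in V$, and put $X:=\pi^{-1}(N_H^+(x))$ and $Y:=N_H^-(\pi(y))$. Both sets have size at least $\delta n$. So the number of $\pi$-walks of length $\ell$ in $R$ from $X$ to $Y$ is
$$
\mathbf 1_X^TR_\pi^\ell\mathbf 1_Y\ge\rho^\ell(\nu n)^{\ell-1}|X||Y|-cn^{\ell}\sqrt{|X||Y|}\ge 2cn^{\ell+1}-cn^{\ell+1}=cn^{\ell+1}.
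$$
Each of them extends to a $\pi$-walk of length $\ell+2$ in $H$ from $x$ to $y$.
\end{proof}

\subsection{Closing a Hamilton path}

We now come to the key lemma. Note that the path $P$ in it is arbitrary: its edges may or may not lie in $H$.

\begin{lemma}\label{close}
Suppose that $0<1/n\ll c,1/k\le 1$. Let $H$ be a $(k,c)$-rich digraph and let $P=v_1\dots v_n$ be any path through all vertices of $V$. Then $P\cup H$ contains a Hamilton cycle with at most $5k+1$ edges outside $P$. Such a cycle can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $\pi(v_i):=v_{i+1}$ for $i<n$ and $\pi(v_n):=v_1$. For $A,B\subseteq V$, write $A\to B$ if $xy\in H$ for all $x\in A$ and $y\in B$. The indices of the sets $A_i$ and $T_i$ below are taken modulo $2k$.

Call $(x_1,\dots,x_{2k})\in V^{2k}$ \emph{good} if both
$$
v_n,x_1,\dots,x_k,v_n\qquad\text{and}\qquad x_k,x_{k+1},\dots,x_{2k},x_1
$$
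are $\pi$-walks in $H$. Choosing the first walk and then the second, we see that there are at least $c^2n^{2k}$ good tuples. Divide $P$ into $b:=\lceil12k^2/c^2\rceil$ intervals, each having between $n/(2b)$ and $2n/b$ vertices. The number of tuples for which two of $v_n,x_1,\dots,x_{2k}$ lie in the same interval is at most
$$
\binom{2k+1}{2}\frac{2n}{b}\,n^{2k-1}\le\frac{c^2}{2}n^{2k}.
$$
So by averaging there are distinct intervals $I_1,\dots,I_{2k}$, none containing $v_n$, such that the good tuples have density at least $c^2/2$ in $I_1\times\dots\times I_{2k}$. Lemma~\ref{box} now gives sets $A_i\subseteq I_i$ of size three such that every tuple in $A_1\times\dots\times A_{2k}$ is good. In other words,
\begin{equation}\label{blowup}
A_i\to\pi(A_{i+1})\ \text{ for all } i,\qquad \{v_n\}\to\pi(A_1),\qquad A_k\to\{v_1\}.
\end{equation}

Discard one vertex from each of $A_{k+1},\dots,A_{2k}$. Let $a$ be the last vertex of $A_k$ on $P$, and define
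$$
T_k:=A_k\setminus\{a\},\qquad T_{2k}:=A_{2k}\cup\{v_n\},\qquad T_i:=A_i\ \text{ for } i\ne k,2k.
$$
Then $|T_i|=|A_{i+1}|$ and $T_i\to\pi(A_{i+1})$ for all $i$. Delete the $5k$ edges of $P$ whose initial vertex lies in some $A_i$. This cuts $P$ into $5k+1$ paths, which we call \emph{segments}. Their first vertices are $v_1$ and the vertices of the sets $\pi(A_i)$. Their last vertices are $a$ and the vertices of the sets $T_i$. So we obtain a $1$-factor by adding the edge $av_1$ and, for each $i$, any perfect matching from $T_i$ to $\pi(A_{i+1})$. All $5k+1$ added edges lie in $H$. Choose the matchings so that the resulting $1$-factor $F$ has as few cycles as possible. We will show that $F$ is a Hamilton cycle.

Firstly, each $T_i$ lies on a single cycle of $F$. Indeed, if two vertices of $T_i$ lay on different cycles, then exchanging their partners in the matching would merge these cycles, contrary to the choice of $F$.

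Secondly, $T_i$ and $T_{i+1}$ lie on the same cycle. To see this, let $y$ and $z$ be the first and second vertex of $A_{i+1}$ on $P$, so that $z\in T_{i+1}$. The interval $I_{i+1}$ meets no other $A_j$, so there is a segment from $\pi(y)$ to $z$. In $F$, this segment is entered from a vertex of $T_i$.

Thus one cycle $C$ of $F$ contains every $T_i$, and hence every segment which starts in some $\pi(A_i)$. These include the segment ending in $a$, since $a$ is not the first vertex of $A_k$. The only remaining segment starts at $v_1$, and it also lies on $C$ because $av_1\in F$. So $F=C$.

It remains to consider the running time. There are only boundedly many choices for the intervals $I_1,\dots,I_{2k}$ and for the matchings. Each condition in (\ref{blowup}) involves either one triple $A_i$ or two consecutive ones. So for each choice of the intervals and of $A_1$, we can list the possible triples $A_2,A_3,\dots,A_{2k}$ in turn by breadth-first search. This finds a solution of (\ref{blowup}) in time $O(n^9)$.
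\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Choosing the initial forests}

Decreasing $\nu$ or $\eta$ only strengthens the theorem. So we may assume that $\nu\le\alpha/2$ and that $\eta<1$ is rational. We may also assume that $\alpha<1$, since otherwise there is no such $G$. Let
$$
\rho:=\eta/2,\qquad \delta:=\rho\alpha,\qquad \ell:=\lceil1/\nu\rceil,\qquad k:=\ell+1,\qquad c:=\rho^\ell\nu^{\ell-1}\delta^2/2.
$$
Choose a prime $p$ and an integer $n_0$ with
\begin{equation}\label{hierarchy}
0<1/n_0\ll1/p\ll c,1/k,\rho,\alpha,
\end{equation}
and put $\gamma:=1/p$. Given $G$ as in the theorem, let $R,F_1,\dots,F_m$ be as provided by Lemma~\ref{forests}.

\subsection{Growing the forests into Hamilton cycles}

We modify the $F_i$ in steps, so that the following properties hold after $t$ steps.
\begin{itemize}
\item[(F1)] $F_1,\dots,F_m$ are edge-disjoint subdigraphs of $G$, and each is a linear forest or a Hamilton cycle.
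\item[(F2)] $\sum_i e(F_i)\ge mn-5n^2/p+t$.
\item[(F3)] At most $(5k+1)t$ edges of $R$ lie in $F_1\cup\dots\cup F_m$.
\end{itemize}
They hold for $t=0$. Note that (F1) and (F2) force $t\le5n^2/p$.

Suppose that we have carried out $t$ steps and that some $F_i$ is not yet a Hamilton cycle. Let $H:=G\setminus(F_1\cup\dots\cup F_m)$. By (F1) and Lemma~\ref{forests}(i),
$$
\delta^0(H)\ge r-m\ge\rho r\ge\delta n.
$$
By (F3), at most $30kn^2/p$ edges of $R$ are missing from $H$. So (\ref{norms}), Lemma~\ref{forests}(iii) and (\ref{hierarchy}) give
$$
\|A_{R\cap H}-\rho A_G\|\le n\sqrt{30k/p}+2n^{3/4}\le cn/\ell.
$$
Thus Lemma~\ref{walks}, with $R\cap H$ in place of $R$, shows that $H$ is $(k,c)$-rich.

Let $q$ be the number of components of $F_i$. Join them into a single path $P$ by adding a set $Q$ of $q-1$ auxiliary edges, regardless of whether these lie in $G$. Lemma~\ref{close} gives a Hamilton cycle $C\subseteq P\cup H$ with at most $5k+1$ edges outside $P$. We replace $F_i$ by $C\setminus Q$. Every edge of $C\setminus Q$ outside $F_i$ lies in $C\setminus P\subseteq H$, so (F1) and (F3) hold for $t+1$. So does (F2), because
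$$
e(C\setminus Q)\ge n-(q-1)=e(F_i)+1.
$$

The process therefore ends after at most $5n^2/p$ steps, each of which takes polynomial time. At this point $F_1,\dots,F_m$ are edge-disjoint Hamilton cycles of $G$, and $m\ge(1-2\rho)r=(1-\eta)r$. This proves Theorem~\ref{main}.\qed

\medskip

The same step reproves the theorem from~\cite{KOTdeg} that every large robust $(\nu,\alpha/2)$-outexpander $G$ with $\delta^0(G)\ge\alpha n$ is Hamiltonian. Indeed, Lemma~\ref{walks} with $R=H=G$ and $\rho=1$ shows that $G$ itself is rich. So we can start from the forest with no edges and enlarge it at most $n$ times, always taking $H=G$.

\section{The proof of Corollary~\ref{cor}}\label{sec:cor}

Obtain $\gamma$ and $n_0$ from Theorem~\ref{main}, applied with $\alpha/2$, $\nu$ and $\eta/2$. Let $\gamma':=\min\{\gamma,\eta,\alpha\}/2$ and $r:=(\alpha-\gamma')n\ge\alpha n/2$. A digraph as in the corollary has all its in- and outdegrees between $r$ and $r+\gamma n$. So we can find at least $(1-\eta/2)r\ge(\alpha-\eta)n$ edge-disjoint Hamilton cycles in it in polynomial time.\qed

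\end{document}
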